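\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{SHARP METRIC COTYPE FOR UNITARY IDEALS\\ AND RELATED BANACH SPACES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mendel and Naor asked whether a Banach space of cotype~$q$ satisfies their
metric cotype inequality at the smallest possible scale, $n^{1/q}$.  We prove
that it does, for every~$q$, in several classes of spaces that need not be
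$K$-convex: unitary ideals, ordered matrix spaces with no symmetry assumption,
spaces with local unconditional structure, projective tensor products of two
spaces of type~$2$, and quotients of~$L_1$ by reflexive subspaces.  The recent
results for~$L_1$ and the trace class are special cases.  The proof replaces a
function by a matrix version of the incenter of three independent samples of
it.  The incenter has a bounded Rademacher projection in each sample, even when
the function does not.
\end{abstract}

\noindent\emph{AMS subject classifications.} Primary 46B85; secondary 46B07,
46B28, 47B10.

\noindent\emph{Key words and phrases.} Metric cotype, scaling parameter,
$K$-convexity, unitary ideal, projective tensor product, coarse embedding.

\section{Introduction and Summary.}\label{sec1}

Metric cotype inequalities are usually proved by smoothing a function on a
discrete torus and applying Rademacher cotype to the gradient of the smoothed
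function.  When the Rademacher projection of the target space is bounded, a
single step of linear averaging is enough, and the resulting inequality is
sharp.  Many classical spaces of finite cotype do not have a bounded Rademacher
projection.  In this paper we isolate a nonlinear substitute for that property,
show that it too yields the sharp inequality, and verify it for a wide range of
spaces.

\subsection{The Scale in the Metric Cotype Inequality.}\label{sec1.1}

Let~$X$ be a Banach space and let $2\le q<\infty$.  Write $e_1,\dots,e_n$ for
the standard generators of the torus $\Z_{2m}^n$.  Let~$x$ and~$\eps$ be
independent and uniform on $\Z_{2m}^n$ and $\{-1,1\}^n$, respectively.  For
$f:\Z_{2m}^n\to X$, put
\begin{equation}\label{defLw}
\begin{aligned}
L(f)&:=\Bigl(\sum_{j=1}^n\E\|f(x+me_j)-f(x)\|^q\Bigr)^{1/q},\\
\omega(f)&:=\bigl(\E\|f(x+\eps)-f(x)\|^q\bigr)^{1/q}.
\end{aligned}
\end{equation}
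The space~$X$ has \emph{metric cotype~$q$} if there is a constant~$C$ such
that, for each~$n$, some~$m$ satisfies $L(f)\le Cm\,\omega(f)$ for all~$f$.  If
$X\ne\{0\}$, this forces $m\ge n^{1/q}/C$.  If one can take $m=O(n^{1/q})$,
then~$X$ has \emph{sharp} metric cotype~$q$.  It is the sharp form that
obstructs coarse and uniform embeddings.  We follow the formulation of
Eskenazis, Mendel and Naor (2019), who also show that it gives the same notion
of metric cotype as the original definition, where $\eps\in\{-1,0,1\}^n$.

The basic result is due to Mendel and Naor (2008).  The linear notions in its
statement are recalled in Section~\ref{sec1.3}.

\begin{theorem}\label{MN}
A Banach space has metric cotype~$q$ if and only if it has Rademacher
cotype~$q$.  A $K$-convex space of cotype~$q$ has sharp metric cotype~$q$.
\end{theorem}

Mendel and Naor asked whether $K$-convexity can be dropped.  Giladi, Mendel and
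Naor (2011) conjectured that it can, and proved that $m=O(n^{1+1/q})$ always
suffices.  They singled out~$L_1$ and the trace class~$S_1$ as the simplest
unresolved cases.  Eskenazis, Mendel and Naor (2019) obtained the sharp scale
for barycentric metric spaces, which include the $q$-uniformly convex Banach
spaces, by means of nonlinear martingales.  The two test cases were settled
recently, by Cheng, Wang and Xiang (2026) and by Jiao, Luo and Wu (2026),
respectively.

\begin{theorem}\label{recent}
The spaces~$L_1$ and~$S_1$ have sharp metric cotype~$2$.
\end{theorem}

For related work see Wang (2026), and, for the metric Markov cotype
of~$\ell_1$, OpenAI (2026).

\subsection{Spaces That Need Not Be $K$-Convex.}\label{sec1.2}

We next describe the spaces to be treated.  A \emph{unitary ideal} is the
completion of $\bigcup_kM_k(\C)$, with each $M_k(\C)$ a corner of the next,
under a norm that is unitarily invariant on every $M_k(\C)$.  The Schatten
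classes and the separable Orlicz and Lorentz ideals are examples.

Unitary invariance will matter only through the order structure.  Call a norm
on the self-adjoint part of a finite-dimensional $C^*$-algebra
\emph{$\kappa$-ordered} if
\begin{itemize}
\item[(O1)] $0\le a\le b$ implies $\|a\|\le\|b\|$;
\item[(O2)] every~$a$ can be written as $a=b-c$ with $b,c\ge0$ and
$\|b\|+\|c\|\le\kappa\|a\|$.
\end{itemize}
An \emph{ordered matrix space} is the closure of an increasing union of such
spaces with a common~$\kappa$.  These are noncommutative analogues of Banach
lattices, with no symmetry assumed.

A space~$X$ has \emph{local unconditional structure}, in the sense of Gordon
and Lewis (1974), if there is a constant~$\lambda$ such that the inclusion of
each finite-dimensional subspace $F\subseteq X$ factors as
$F\xrightarrow{u}U\xrightarrow{v}X$, where~$U$ is finite-dimensional with a
$1$-unconditional basis and $\|u\|\,\|v\|\le\lambda$.  Every Banach lattice has
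this property.

Our results may be summarized as follows.

\begin{theorem}\label{summary}
Let~$X$ be a Banach space of finite cotype which is one of the following:
\begin{itemize}
\item[\rm(a)] a unitary ideal or an ordered matrix space;
\item[\rm(b)] a space with local unconditional structure;
\item[\rm(c)] a projective tensor product $Y_1\widehat\otimes Y_2$ of two spaces
of type~$2$;
\item[\rm(d)] $L_r(\mu;Y)$, where $1\le r<\infty$ and~$Y$ is $K$-convex or is as
in {\rm(a)--(c)};
\item[\rm(e)] a quotient of real $L_1(\mu)$, with~$\mu$ a probability measure, by
a reflexive subspace.
\end{itemize}
Let~$Z$ be a complemented subspace of~$X$ (for instance, $X$ itself), and
suppose that~$Z$ has cotype~$q$.  Then there is a constant~$C$ such that
\[
L(f)\ \le\ C\bigl(n^{1/q}+m\bigr)\,\omega(f)
\]
for all $n\ge1$, all even $m\ge2$, and all $f:\Z_{2m}^n\to Z$.  In particular,
$Z$ has sharp metric cotype~$q$.
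\end{theorem}

The exponent~$q$ is that of~$Z$, and may be smaller than any cotype of~$X$.
Together with Theorem~\ref{MN}, this shows that Rademacher cotype and sharp
metric cotype coincide for all of these spaces.  For example, Pisier (1992)
showed that $L_r\widehat\otimes L_s$ has cotype $\max\{r,s\}$ when
$2\le r,s<\infty$, and Kisliakov (1976) and Pisier (1978) showed that the
spaces in~(e) have cotype~$2$.  These spaces therefore have sharp metric cotype
with the same exponents.  Theorem~\ref{recent} is contained in~(a) and~(b).

In Section~\ref{sec2} we define \emph{centers} of triples of points and deduce
the sharp inequality from their existence (Theorem~\ref{main2}).  Its
corollaries concern coarse embeddings and distortion.  In Section~\ref{sec3} we
construct centers from factorizations of vectors into products of two matrices
(Theorem~\ref{main3}).  The cases (a)--(e) then follow as corollaries, the last
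by a modification of the construction.

The scheme of smoothing and then telescoping along each coordinate direction is
that of Mendel and Naor (2008).  Nonlinear smoothing was used for this problem
by Eskenazis, Mendel and Naor (2019) and by Cheng, Wang and Xiang (2026).  Our
comparison with the 2026 preprints rests on the results quoted above rather
than on their proofs, and we claim no priority for the construction in the
special cases of~$L_1$ and~$S_1$.

We do not settle the question of Mendel and Naor for arbitrary Banach spaces.
The main construction needs a \emph{linear} representation of vectors by
matrices, and so it does not pass to general quotients.  An uncomplemented
subspace of~$X$ inherits the sharp inequality for~$X$, but we do not obtain a
better exponent for it when its own cotype is better.

\subsection{Type, Cotype and the Rademacher Projection.}\label{sec1.3}

All spaces are regarded as real, and a seminormed space is identified with its
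normed quotient.  For $h:\{-1,1\}^n\to X$, let
$\|h\|_r:=(\E\|h(\eps)\|^r)^{1/r}$ and
\[
(\Rad h)(\eps):=\sum_{j=1}^n\eps_j\,\widehat h(j),
\qquad\widehat h(j):=\E\bigl[\eps_jh(\eps)\bigr].
\]
The \emph{cotype~$q$} constant $C_q(X)$ and the \emph{type~$p$} constant
$T_p(X)$ are the least constants such that, for all finite sequences in~$X$,
\[
\Bigl(\sum_j\|x_j\|^q\Bigr)^{1/q}\le C_q(X)\Bigl\|\sum_j\eps_jx_j\Bigr\|_q,
\qquad
\Bigl\|\sum_j\eps_jx_j\Bigr\|_2\le T_p(X)\Bigl(\sum_j\|x_j\|^p\Bigr)^{1/p}.
\]
For $1<r<\infty$, let $K_r(X)$ be the least constant such that
$\|\Rad h\|_r\le K_r(X)\|h\|_r$ for all~$n$ and~$h$.  The space is
\emph{$K$-convex} if $K_2(X)<\infty$.  A prime denotes the conjugate exponent.
We use three known facts.
\begin{itemize}
\item[(K1)] $K_r(X)=K_{r'}(X^*)$.
\item[(K2)] $K_r(X)\le c(r,s)K_s(X)$ for $1<r,s<\infty$.
\item[(K3)] If $1<p\le2$, then $K_r(X)$ is bounded in terms of~$p$, $r$ and
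$T_p(X)$.
\end{itemize}
The first is duality, and the second follows from it and Kahane's inequality.
The third is the theorem of Pisier (1982) that a space of type $p>1$ is
$K$-convex.  The bound is uniform because an $\ell_2$-sum of spaces with
$T_p\le T$ again has $T_p\le T$.

\section{Spaces with Centers.}\label{sec2}

In this section we reduce sharp metric cotype to a property of triples of
points.  No matrix or lattice structure is involved.

\subsection{A Class of Banach Spaces.}\label{sec2.1}

For a triple $a=(a_1,a_2,a_3)$ in~$X$, let
$\Delta(a):=\max_{i,k}\|a_i-a_k\|$.  Let $\Gamma\ge1$ and let
$\Sigma\subseteq X$ be finite.  A \emph{$(q,\Gamma)$-center} on~$\Sigma$ is a map
$c:\Sigma^3\to X$ with the following two properties.
\begin{itemize}
\item[(C1)] $\|c(a)-a_1\|\le\Gamma\Delta(a)$ for all $a\in\Sigma^3$.
\item[(C2)] If $n\ge1$ and $a:\{-1,1\}^n\to\Sigma^3$ has two of its three
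components constant, then
\[
\|\Rad(c\circ a)\|_q\ \le\ \Gamma\,\|\Delta\circ a\|_q .
\]
\end{itemize}
We say that~$X$ \emph{has $(q,\Gamma)$-centers} if it has a dense subset all of
whose finite subsets carry a $(q,\Gamma)$-center.  The map~$c$ need not be
continuous, and it may depend on~$\Sigma$.

\medskip
\emph{Example.}  If~$X$ is $K$-convex, then $c(a):=a_1$ is a center with
$\Gamma=\max\{1,K_q(X)\}$.  Indeed, when only~$a_1$ varies we have
$\Rad a_1=\Rad(a_1-a_2)$, and in the other cases $c\circ a$ is constant.

\subsection{Metric Cotype: Main Result.}\label{sec2.2}

We state the result for operators, so that it applies to complemented
subspaces.

\begin{theorem}\label{main2}
Suppose that~$X$ has $(q,\Gamma)$-centers and that $P:X\to Z$ is a linear
operator of norm at most~$1$ into a space of cotype~$q$.  Then, for all
$n\ge1$, all even $m\ge2$, and all $f:\Z_{2m}^n\to X$,
\[
L(Pf)\ \le\ \Gamma\bigl(24\,n^{1/q}+18\,C_q(Z)\,m\bigr)\,\omega(f).
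\]
\end{theorem}

\begin{proof}
Both sides are continuous in the finitely many values of~$f$.  We may therefore
assume that the range of~$f$ carries a $(q,\Gamma)$-center~$c$.  Write
$\omega=\omega(f)$.  Let $x,\eps^1,\eps^2,\eps^3$ be independent and uniform,
and put
\[
A:=\bigl(f(x+\eps^1),f(x+\eps^2),f(x+\eps^3)\bigr),\qquad G:=c(A).
\]
Since $\Delta(A)\le\sum_{i=1}^3\|f(x+\eps^i)-f(x)\|$, property (C1) gives
\begin{equation}\label{moments}
\bigl(\E\,\Delta(A)^q\bigr)^{1/q}\le3\omega,\qquad
\bigl(\E\|G-f(x)\|^q\bigr)^{1/q}\le(3\Gamma+1)\omega\le4\Gamma\omega .
\end{equation}

For $1\le j\le n$ and $s\in\{-1,1\}^3$, define
\[
G_j^s(x):=\E\bigl[G\bigm|x,\ (\eps_j^1,\eps_j^2,\eps_j^3)=s\bigr],
\qquad F_j:=G_j^{---}.
\]
The event $(\eps_j^1,\eps_j^2,\eps_j^3)=s$ has probability $1/8$ and is
independent of~$x$.  By Jensen's inequality and~(\ref{moments}),
\begin{equation}\label{approx}
\bigl(\E\|F_j(x)-f(x)\|^q\bigr)^{1/q}\le8^{1/q}\cdot4\Gamma\omega
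\le12\,\Gamma\omega .
\end{equation}
Changing all three $j$th signs from~$-$ to~$+$ translates all three sample
points by~$2e_j$.  Hence $F_j(x+2e_j)=G_j^{+++}(x)$, and so
\begin{equation}\label{three}
F_j(\cdot+2e_j)-F_j=\bigl(G_j^{+--}-G_j^{---}\bigr)
+\bigl(G_j^{++-}-G_j^{+--}\bigr)+\bigl(G_j^{+++}-G_j^{++-}\bigr).
\end{equation}

Consider the first difference on the right.  Let
$D_j:=\E[\eps_j^1G\mid x,\eps^2,\eps^3]$.  With $x,\eps^2,\eps^3$ fixed, only
the first component of~$A$ varies, and the~$D_j$ are the coefficients of the
Rademacher projection of~$G$ in the variable~$\eps^1$.  The cotype inequality
in~$Z$ and property (C2) give
\[
\sum_{j=1}^n\|PD_j\|^q\ \le\ C_q(Z)^q\,\Gamma^q\,
\E\bigl[\Delta(A)^q\bigm|x,\eps^2,\eps^3\bigr].
\]
Moreover,
\[
G_j^{+--}(x)-G_j^{---}(x)=2\,\E\bigl[D_j\bigm|x,\ \eps_j^2=\eps_j^3=-1\bigr],
\]
and the event $\eps_j^2=\eps_j^3=-1$ has probability~$1/4$.  Therefore
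\[
\Bigl(\sum_{j=1}^n\E\bigl\|P\bigl(G_j^{+--}(x)-G_j^{---}(x)\bigr)\bigr\|^q\Bigr)^{1/q}
\le2\cdot4^{1/q}\,C_q(Z)\,\Gamma\cdot3\omega\le12\,C_q(Z)\,\Gamma\omega .
\]
The other two differences in~(\ref{three}) satisfy the same bound, by the same
argument applied to~$\eps^2$ and to~$\eps^3$.  Thus
\begin{equation}\label{smooth}
\Bigl(\sum_{j=1}^n\E\|PF_j(x+2e_j)-PF_j(x)\|^q\Bigr)^{1/q}
\le36\,C_q(Z)\,\Gamma\omega .
\end{equation}

Finally, write
\begin{align*}
f(x+me_j)-f(x)={}&(f-F_j)(x+me_j)+(F_j-f)(x)\\
&+\sum_{k=0}^{m/2-1}\bigl[F_j(x+(2k+2)e_j)-F_j(x+2ke_j)\bigr].
\end{align*}
Every translate of~$x$ is uniform.  Apply~$P$ and the triangle inequality.  By
(\ref{approx}), each of the first two terms contributes at most
$12\Gamma n^{1/q}\omega$ to $L(Pf)$.  By~(\ref{smooth}), the sum contributes at
most $18\,C_q(Z)\Gamma m\omega$.
\end{proof}

\subsection{Corollaries.}\label{sec2.3}

In this subsection, $X$ has $(q,\Gamma)$-centers for some~$\Gamma$, and~$Z$ is a
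complemented subspace of~$X$ with cotype~$q$.

\begin{corollary}\label{sharp}
There is a constant~$C$ such that $L(f)\le C(n^{1/q}+m)\,\omega(f)$ for
all~$n$, all even~$m$, and all $f:\Z_{2m}^n\to Z$.  Consequently~$Z$ has sharp
metric cotype~$q$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{main2} to a projection onto~$Z$ divided by its norm.  For
the second assertion, let~$m$ be the least even integer that is at least
$n^{1/q}$.
\end{proof}

\begin{corollary}\label{coarse}
If a Banach space~$Y$ embeds coarsely, uniformly or quasisymmetrically
into~$Z$, then~$Y$ has cotype $q+\delta$ for every $\delta>0$.  In particular,
$\ell_p$ has no such embedding when $p>q$.
\end{corollary}

\begin{proof}
Proposition~8 of Eskenazis, Mendel and Naor (2019) gives these conclusions for
every target of sharp metric cotype~$q$.
\end{proof}

\begin{corollary}\label{dist}
Let~$m$ be even, and give $\Z_{2m}^n$ the maximum of the cyclic distances in
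its coordinates.  Every embedding of this space into~$Z$ has distortion at
least $\min\{m,n^{1/q}\}/(2C)$, with~$C$ as in Corollary~{\rm\ref{sharp}}.
\end{corollary}

\begin{proof}
Scale the embedding~$f$ so that it is noncontracting and $D$-Lipschitz.  Then
$L(f)\ge mn^{1/q}$ and $\omega(f)\le D$.  Hence
$D\ge mn^{1/q}/\bigl(C(n^{1/q}+m)\bigr)$.
\end{proof}

\section{Centers from Matrix Factorizations.}\label{sec3}

We now construct centers.  An integrable function is a product of two
square-integrable functions, and a trace class operator is a product of two
Hilbert--Schmidt operators.  In both cases the factors lie in a $K$-convex
space although the products do not.  We show that factorizations of this kind
are all that is needed.

\subsection{A Class of Factorizations.}\label{sec3.1}

Let $M_{d,N}$ denote the real $d\times N$ matrices.  An \emph{ideal seminorm on
$d$ rows} is a family of seminorms~$\rho$ on the spaces $M_{d,N}$, $N\ge1$, such
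that
\[
\rho(RC)\le\rho(R)\,\|C\|_{\rm op}\qquad(R\in M_{d,N},\ C\in M_{N,N'}).
\]
These are finite-dimensional versions of the Euclidean structures of Kalton,
Lorist and Weis (2023).  Put $K_r(\rho):=\sup_NK_r(M_{d,N},\rho)$.

Let $\Sigma\subseteq X$ be finite and let $\Lambda,K\ge1$.  A
\emph{$(\Lambda,K)$-factorization} of~$\Sigma$ consists of linear maps
\[
J:\operatorname{span}\Sigma\to M_{d,e},\qquad\Pi:M_{d,e}\to X,\qquad\Pi Jx=x,
\]
together with ideal seminorms~$\rho$ on~$d$ rows and~$\sigma$ on~$e$ rows, such
that
\begin{itemize}
\item[(F1)] $\|\Pi(RS^{\top})\|\le\rho(R)\sigma(S)$ for all~$N$, $R\in M_{d,N}$
and $S\in M_{e,N}$;
\item[(F2)] for all $a,b\in\Sigma$ we can write $J(a-b)=RS^{\top}$ with
$\rho(R),\sigma(S)\le(\Lambda\|a-b\|)^{1/2}$;
\item[(F3)] $K_2(\rho),K_2(\sigma)\le K$.
\end{itemize}
We call~$X$ \emph{factorable} if, for some fixed~$\Lambda$ and~$K$, every finite
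subset of some dense subspace of~$X$ has a $(\Lambda,K)$-factorization.

\medskip
\emph{Example.}  Let~$Y$ be $K$-convex, and identify a finite-dimensional
subspace of~$Y$ with~$\R^e$.  With~$g$ a standard Gaussian vector in~$\R^N$,
put
\begin{equation}\label{gauss}
\gamma_Y(S):=\bigl(\E\|Sg\|_Y^2\bigr)^{1/2}\qquad(S\in M_{e,N}).
\end{equation}
This is an ideal seminorm.  Indeed, if~$C$ is a contraction and~$g'$ is
standard Gaussian, then~$Cg'$ becomes standard Gaussian on adding a suitable
independent centered Gaussian vector, and Jensen's inequality applies.  Also
$K_2(\gamma_Y)\le K_2(Y)$, because $(M_{e,N},\gamma_Y)$ is a subspace of
$L_2(Y)$.

It follows that~$Y$ is factorable.  Take $d=1$, let~$J$ and~$\Pi$ be
transposition, let~$\rho$ be the Euclidean norm of a row, and let
$\sigma=\gamma_Y$.  Then (F1) follows from $SR^{\top}=\E[(Rg)\,Sg]$, and (F2)
holds with $N=1$ and $\Lambda=1$.
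\medskip

Our other source of ideal seminorms is the following.  A \emph{gauge} is a
nonnegative function~$\alpha$ on the positive semidefinite $d\times d$ matrices
which is positively homogeneous, subadditive, and nondecreasing in the
semidefinite order~$\preceq$.

\begin{lemma}\label{gauge}
Let~$\alpha$ be a gauge and let $2\le r<\infty$.  Suppose that
\begin{equation}\label{lower}
\Bigl(\sum_j\alpha(P_j)^r\Bigr)^{1/r}\le C\,\alpha\Bigl(\sum_jP_j\Bigr)
\end{equation}
for all finite families $P_j\succeq0$.  Then $\rho(R):=\alpha(RR^{\top})^{1/2}$ is
an ideal seminorm, and $K_2(\rho)$ is bounded in terms of~$r$ and~$C$ alone.
\end{lemma}

\begin{proof}
Let $\mathcal W$ be the set of $w\succeq0$ such that $\tr(wP)\le\alpha(P)$ for
all $P\succeq0$.  It is convex and compact.  The function
$\tilde\alpha(A):=\inf\{\alpha(P):P\succeq0,\ P\succeq A\}$ is sublinear on the
symmetric matrices, extends~$\alpha$, and vanishes on the negative semidefinite
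ones.  A linear functional dominated by~$\tilde\alpha$ is therefore given by an
element of~$\mathcal W$.  By the Hahn--Banach theorem,
\[
\alpha(P)=\max_{w\in\mathcal W}\tr(wP),\qquad
\rho(R)=\max_{w\in\mathcal W}|R|_w,\quad\text{where }
|R|_w:=\bigl(\tr R^{\top}wR\bigr)^{1/2}.
\]
Thus~$\rho$ is an ideal seminorm.

Fix~$N$, and let~$\rho^*$ be the dual norm of $(M_{d,N},\rho)$ for the trace
pairing.  The set
\[
B:=\bigl\{U:\text{ there is }w\in\mathcal W\text{ with }
\langle U,R\rangle^2\le\tr R^{\top}wR\text{ for all }R\bigr\}
\]
is compact and symmetric.  It is convex, because the left side of the defining
inequality is convex in~$U$ and the right side is linear in~$w$.  Its support
function is~$\rho$, so it is the unit ball of~$\rho^*$.

We show that~$\rho^*$ has type $p:=2r/(2r-1)$.  Let
$t_j:=\rho^*(U_j)\in(0,\infty)$ for $1\le j\le n$, normalized so that
$\sum_jt_j^p=1$.  Choose $w_j\in\mathcal W$ such that
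$|\langle U_j,R\rangle|\le t_j|R|_{w_j}$ for all~$R$.  Put
$\lambda_j:=t_j^{2-p}$.  Since $(2-p)r'=p$, we have $\sum_j\lambda_j^{r'}=1$.
H\"older's inequality and~(\ref{lower}) give, for all $P_j\succeq0$,
\[
\sum_j\lambda_j\tr(w_jP_j)\ \le\ \Bigl(\sum_j\alpha(P_j)^r\Bigr)^{1/r}
\ \le\ C\max_{w\in\mathcal W}\sum_j\tr(wP_j).
\]
Apply the minimax theorem, with~$w$ ranging over~$\mathcal W$ and $(P_j)$ over
the positive semidefinite tuples of total trace~$1$.  It yields a single
$w\in\mathcal W$ such that $\lambda_jw_j\preceq Cw$ for every~$j$.

Let $|\cdot|_w^*$ be the Hilbertian norm dual to $|\cdot|_w$.  Then
$\rho^*\le|\cdot|_w^*$ and $(|U_j|_w^*)^2\le Ct_j^2/\lambda_j=Ct_j^p$.
Consequently
\[
\E\,\rho^*\Bigl(\sum_j\eps_jU_j\Bigr)^2\ \le\ \sum_j\bigl(|U_j|_w^*\bigr)^2\ \le\ C .
\]
So $T_p(\rho^*)\le C^{1/2}$, and the lemma follows from (K3) and (K1).
\end{proof}

\subsection{Existence of Centers: Main Result.}\label{sec3.2}

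The incenter of a Euclidean triangle is the average of its vertices, each
weighted by the length of the opposite side.  For three real numbers the same
formula gives their median.  We use this formula with each length replaced by
a positive semidefinite matrix.

\begin{theorem}\label{main3}
A finite set $\Sigma\subseteq X$ with a $(\Lambda,K)$-factorization carries, for
every $2\le q<\infty$, a $(q,\Gamma)$-center with
\[
\Gamma=2\Lambda\max\{1,K_q(\rho),K_q(\sigma)\}.
\]
Hence a factorable space has $(q,\Gamma)$-centers for every~$q$, with~$\Gamma$
depending only on~$q$, $\Lambda$ and~$K$.
\end{theorem}

\begin{proof}
For each pair $a,b\in\Sigma$, fix once and for all a representation
$J(a-b)=R_{ab}S_{ab}^{\top}$ as in (F2).  Make these choices so that
$R_{ba}=R_{ab}$ and $S_{ba}=-S_{ab}$, and so that both matrices vanish when
$a=b$.

Given $a=(a_1,a_2,a_3)\in\Sigma^3$, abbreviate $R_{ik}:=R_{a_ia_k}$ and
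$S_{ik}:=S_{a_ia_k}$.  Put
\[
P_1:=R_{23}R_{23}^{\top},\quad P_2:=R_{13}R_{13}^{\top},\quad
P_3:=R_{12}R_{12}^{\top},\quad W:=P_1+P_2+P_3,
\]
and let~$W^+$ be the Moore--Penrose inverse of~$W$.  For any $k\in\{1,2,3\}$,
define
\begin{equation}\label{incenter}
c(a):=a_k+\Pi\Bigl(\sum_{i=1}^3P_iW^+J(a_i-a_k)\Bigr).
\end{equation}
This does not depend on~$k$.  Indeed, the expressions for~$k$ and~$l$ differ by
\[
a_k-a_l+\Pi\bigl(WW^+J(a_l-a_k)\bigr).
\]
The range of $J(a_l-a_k)$ lies in that of~$R_{kl}$, and hence in that of~$W$.
So $WW^+J(a_l-a_k)=J(a_l-a_k)$, and the difference vanishes because
$\Pi J$ is the identity.  It follows that~$c$ is a symmetric function of its
three arguments.

The block row $H:=[R_{23}\ \ R_{13}\ \ R_{12}]$ satisfies $HH^{\top}=W$.
Therefore $H^{\top}W^+H$ is an orthogonal projection, and its block
\[
C:=R_{12}^{\top}W^+R_{23}
\]
is a contraction.  Taking $k=2$ in~(\ref{incenter}), we find that
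\begin{equation}\label{key}
\begin{aligned}
c(a)-a_2&=\Pi\bigl(R_{23}R_{23}^{\top}W^+R_{12}S_{12}^{\top}\bigr)
+\Pi\bigl(R_{12}R_{12}^{\top}W^+R_{23}S_{32}^{\top}\bigr)\\
&=\Pi\bigl(R_{23}T^{\top}\bigr)+\Pi\bigl(US_{32}^{\top}\bigr),
\end{aligned}
\end{equation}
where $T:=S_{12}C$ and $U:=R_{12}C$.  Since~$\rho$ and~$\sigma$ are ideal
seminorms,
\begin{equation}\label{TU}
\sigma(T),\ \rho(U)\ \le\ \bigl(\Lambda\|a_1-a_2\|\bigr)^{1/2}.
\end{equation}
By (F1),
\[
\|c(a)-a_2\|\le2\Lambda\,\|a_1-a_2\|^{1/2}\|a_2-a_3\|^{1/2}\le2\Lambda\Delta(a),
\]
and (C1) follows by symmetry.

For (C2) we may assume, again by symmetry, that $a_1=a_1(\eps)$ varies while
$a_2$ and~$a_3$ are constant.  Then~$R_{23}$ and~$S_{32}$ are constant matrices,
with~$N$ columns, say.  The matrices $T(\eps)$ and $U(\eps)$ lie in the fixed
spaces $M_{e,N}$ and $M_{d,N}$, and the right side of~(\ref{key}) is a fixed
linear function of them.  Since $\Rad$ annihilates constants,
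\[
\Rad(c\circ a)=\Pi\bigl(R_{23}(\Rad T)^{\top}\bigr)
+\Pi\bigl((\Rad U)S_{32}^{\top}\bigr).
\]
Using (F1) and then~(\ref{TU}), we obtain
\begin{align*}
\|\Rad(c\circ a)\|_q
&\le\bigl(\Lambda\|a_2-a_3\|\bigr)^{1/2}
\bigl(K_q(\sigma)\|\sigma(T)\|_q+K_q(\rho)\|\rho(U)\|_q\bigr)\\
&\le\Lambda\bigl(K_q(\rho)+K_q(\sigma)\bigr)\,\|\Delta\circ a\|_q .
\end{align*}
This proves (C2).  The last assertion follows from (F3) and (K2).
\end{proof}

\subsection{Corollaries.}\label{sec3.3}

It remains to treat the spaces listed in Theorem~\ref{summary}.

\begin{corollary}\label{ordered}
An ordered matrix space~$X$ of cotype $r<\infty$ is factorable, with constants
depending only on~$\kappa$, $r$ and $C_r(X)$.
\end{corollary}

\begin{proof}
It suffices to treat the self-adjoint part of $\bigoplus_iM_{k_i}(\C)$ with a
$\kappa$-ordered norm.  Let this algebra act on
$\bigoplus_i\C^{k_i}=\R^d$, and let~$J$ be the resulting inclusion of~$X$ in the
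real symmetric matrices.  Define $\Pi:M_{d,d}\to X$ in three steps: take the
symmetric part, average it with its conjugate under multiplication by
$\sqrt{-1}$, and keep the diagonal blocks.  Then~$\Pi$ is a projection onto~$X$
which preserves positivity and satisfies $\Pi(M^{\top})=\Pi(M)$.

By (O1), $\alpha(P):=2\|\Pi P\|$ is a gauge.  Let $\rho=\sigma$ be the seminorm
associated with it in Lemma~\ref{gauge}.  We have
\[
4\,\Pi(RS^{\top})=\Pi\bigl((R+S)(R+S)^{\top}\bigr)-\Pi\bigl((R-S)(R-S)^{\top}\bigr).
\]
The two terms on the right are positive, and their sum is
$2\Pi(RR^{\top}+SS^{\top})$.  So (O1) gives
$\|\Pi(RS^{\top})\|\le\frac12(\rho(R)^2+\rho(S)^2)$.  Replacing $(R,S)$ by
$(tR,S/t)$ and optimizing over $t>0$ yields (F1).

Given $x\in X$, write $x=b-c$ as in (O2), and put
\[
R:=[b^{1/2}\ \ c^{1/2}],\qquad S:=[b^{1/2}\ \ {-c^{1/2}}].
\]
Then $RS^{\top}=x$ and $RR^{\top}=SS^{\top}=b+c$.  Hence (F2) holds with
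$\Lambda=2\kappa$.

If $b_j\ge0$, then (O1) gives $\|\sum_j\eps_jb_j\|\le2\|\sum_jb_j\|$ for every
choice of signs.  Applying the cotype inequality to $b_j=\Pi P_j$, we
get~(\ref{lower}) with $C=2C_r(X)$.  Now Lemma~\ref{gauge} gives (F3).
\end{proof}

\begin{corollary}\label{ideals}
A unitary ideal~$X$ of cotype $r<\infty$ is factorable, with constants
depending only on~$r$ and $C_r(X)$.
\end{corollary}

\begin{proof}
On the Hermitian matrices in $M_k(\C)$, a unitarily invariant norm satisfies
(O1) by the monotonicity of eigenvalues.  It satisfies (O2) with $\kappa=2$, by
taking positive and negative parts.  Let $J_0,\Pi_0,\rho_0$ be the objects given
by the proof of Corollary~\ref{ordered}.

Write $x\in M_k(\C)$ as $x_1+\sqrt{-1}\,x_2$ with $x_1,x_2$ Hermitian.  Then
$\|x_1\|,\|x_2\|\le\|x\|$.  Let~$Jx$ be block diagonal with blocks $J_0x_1$ and
$J_0x_2$, and put $\Pi M:=\Pi_0M_{11}+\sqrt{-1}\,\Pi_0M_{22}$.  For a matrix~$R$
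with row blocks $R_1,R_2$, put
\[
\rho(R)=\sigma(R):=\bigl(\rho_0(R_1)^2+\rho_0(R_2)^2\bigr)^{1/2}.
\]
The Cauchy--Schwarz inequality gives (F1).  Block diagonal factors give (F2),
with~$\Lambda$ doubled.  Finally, $K_2(\rho)\le K_2(\rho_0)$.
\end{proof}

The next proof uses a standard renorming of a lattice adapted to a projection;
compare Figiel, Johnson and Tzafriri (1975).

\begin{corollary}\label{lust}
A space~$X$ of cotype $r<\infty$ with local unconditional structure is
factorable.
\end{corollary}

\begin{proof}
Factor the inclusion of $\operatorname{span}\Sigma$ as~$vu$ through $U=\R^d$, as
in Section~\ref{sec1.2}.  For $z\in\R^d$, put
\[
\nu(z):=\max\bigl\{\|v(\theta z)\|:\theta\in[-1,1]^d\bigr\},
\]
where the product is coordinatewise.  This seminorm is nondecreasing in~$|z|$,
and $\|v(z)\|\le\nu(z)\le\|v\|\,\|z\|_U$.

Let~$Jx$ be the diagonal matrix with diagonal~$ux$.  Put
$\Pi M:=v(\diag M)$ and $\alpha(P):=\nu(\diag P)$.  Then~$\alpha$ is a gauge; let
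$\rho=\sigma$ be the associated seminorm.  Coordinatewise, for every $t>0$,
\[
|\diag(RS^{\top})|\le\tfrac12\bigl(t\diag(RR^{\top})+t^{-1}\diag(SS^{\top})\bigr),
\]
which gives (F1).  The diagonal matrices with diagonals $|ux|^{1/2}$ and
$\operatorname{sign}(ux)|ux|^{1/2}$ give (F2), with $\Lambda=\lambda$.

Given $z_j\ge0$, choose~$\theta_j$ with $\nu(z_j)=\|v(\theta_jz_j)\|$.  Since
$|\sum_j\eps_j\theta_jz_j|\le\sum_jz_j$, the cotype inequality in~$X$ gives
\[
\Bigl(\sum_j\nu(z_j)^r\Bigr)^{1/r}
\le C_r(X)\Bigl\|v\Bigl(\sum_j\eps_j\theta_jz_j\Bigr)\Bigr\|_r
\le C_r(X)\,\nu\Bigl(\sum_jz_j\Bigr).
\]
Thus~(\ref{lower}) holds, and Lemma~\ref{gauge} gives (F3).
\end{proof}

\begin{corollary}\label{tensor}
If~$Y_1$ and~$Y_2$ have type~$2$, then $Y_1\widehat\otimes Y_2$ is factorable.
\end{corollary}

\begin{proof}
Let~$\Sigma$ be a finite subset of the algebraic tensor product.  For each
difference~$x$ of two of its points, choose a finite representation
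$x=\sum_iy_i\otimes z_i$ with $\|y_i\|=\|z_i\|$ and
$\sum_i\|y_i\|^2\le2\|x\|$.  Choose finite-dimensional subspaces
$\R^d\subseteq Y_1$ and $\R^e\subseteq Y_2$ which contain all these vectors and
whose tensor product contains~$\Sigma$.  Let~$J$ and~$\Pi$ be given by the
identification of $\R^d\otimes\R^e$ with $M_{d,e}$.

Take $\rho=\gamma_{Y_1}$ and $\sigma=\gamma_{Y_2}$, as defined at~(\ref{gauss}).
Since $\Pi(RS^{\top})=\E[Rg\otimes Sg]$, property (F1) holds.  Let~$R$ and~$S$
have columns~$y_i$ and~$z_i$.  Conditioning on the absolute values of the
coordinates of~$g$ shows that $\rho(R)^2\le T_2(Y_1)^2\sum_i\|y_i\|^2$, and
likewise for $\sigma(S)$.  This gives (F2).  Both spaces are $K$-convex by (K3),
so (F3) follows from the example in Section~\ref{sec3.1}.
\end{proof}

\begin{corollary}\label{bochner}
If~$Y$ is factorable and $1\le r<\infty$, then $L_r(\mu;Y)$ is factorable.
\end{corollary}

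\begin{proof}
Let~$\Sigma$ be a finite set of simple functions with values in the relevant
dense subspace of~$Y$.  Write each of them as $x=\sum_k1_{B_k}x_k$, with common
disjoint sets~$B_k$ of finite positive measure.  Let
$J_0,\Pi_0,\rho_0,\sigma_0$ be a factorization of the finite set of all the
values~$x_k$.  Let~$Jx$ be block diagonal with blocks $J_0x_k$, and put
\[
\Pi M:=\sum_k1_{B_k}\Pi_0M_{kk},\qquad
\rho(R):=\Bigl(\sum_k\mu(B_k)\,\rho_0(R_k)^{2r}\Bigr)^{1/(2r)},
\]
where~$R_k$ is the $k$th row block of~$R$.  Define~$\sigma$ from~$\sigma_0$ in
the same way.  The Cauchy--Schwarz inequality gives (F1), and block diagonal
factors give (F2).  Fubini's theorem gives $K_{2r}(\rho)\le K_{2r}(\rho_0)$ and
$K_{2r}(\sigma)\le K_{2r}(\sigma_0)$, so (F3) follows from (K2).
\end{proof}

For a quotient of~$L_1$ we can only lift the three sides of a triangle
separately, and the lifted triangle need not close.  When the kernel is
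reflexive, the defect lies in a $K$-convex space, and this is enough.

\begin{corollary}\label{quotient}
Let~$\mu$ be a probability measure and let~$N$ be a reflexive subspace of real
$L_1(\mu)$.  For each $2\le q<\infty$, the space $L_1(\mu)/N$ has
$(q,\Gamma)$-centers for some~$\Gamma$.
\end{corollary}

\begin{proof}
By a theorem of Rosenthal (1973), there are $p\in(1,2]$, a constant~$C$, and a
strictly positive probability density~$\varphi$ such that
$\|y/\varphi\|_{L_p(\varphi\mu)}\le C\|y\|_{L_1(\mu)}$ for all $y\in N$.  Division
by~$\varphi$ is an isometry of $L_1(\mu)$ onto $L_1(\varphi\mu)$.  So we may
assume that $\|y\|_{L_p}\le C\|y\|_{L_1}$ on~$N$.

Let~$Q$ be the quotient map and let~$\Sigma$ be a finite subset of the quotient.
For $a,b\in\Sigma$, fix $v_{ab}=-v_{ba}\in L_1$ with $Qv_{ab}=a-b$ and
$\|v_{ab}\|_{L_1}\le2\|a-b\|$.  Given a triple~$a$, write $v_{ik}:=v_{a_ia_k}$ and
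$W:=|v_{12}|+|v_{13}|+|v_{23}|$.  For $\{i,k,l\}=\{1,2,3\}$, put
$\theta_i:=|v_{kl}|/W$, with $\theta_i:=1/3$ where $W=0$.  In analogy
with~(\ref{incenter}), define
\[
z_k:=\sum_{i=1}^3\theta_iv_{ik},\qquad c(a):=a_1+Qz_1 .
\]
Since $\sum_i\theta_i=1$, we have for each~$k$
\begin{equation}\label{defect}
c(a)=a_k+Qz_k+Qy_k,\qquad y_k:=\sum_{i=1}^3\theta_i\,(v_{i1}+v_{1k}+v_{ki}).
\end{equation}
The $i$th term of~$y_k$ vanishes unless $i,1,k$ are distinct.  Hence
$|y_k|\le|y|$, where $y:=v_{12}+v_{23}+v_{31}\in N$.  It follows that
$\|y_k\|_{L_p}\le6C\Delta(a)$.  Furthermore, for $\{i,k,l\}=\{1,2,3\}$,
\begin{equation}\label{geo}
|z_k|\ \le\ \frac{2\,|v_{kl}|\,|v_{ik}|}{W}\ \le\ |v_{kl}|^{1/2}|v_{ik}|^{1/2},
\end{equation}
with the middle term read as~$0$ where $W=0$.  In particular,
$\|z_1\|_{L_1}\le2\Delta(a)$, which gives (C1).

Now let~$a_i$ vary while~$a_k$ and~$a_l$ are constant.  By~(\ref{geo}), we can
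write $z_k=|v_{kl}|^{1/2}t$ with $\|t\|_{L_2}\le(2\|a_i-a_k\|)^{1/2}$.
Multiplication by $|v_{kl}|^{1/2}$ is a fixed operator from~$L_2$ to~$L_1$, of norm
at most $(2\|a_k-a_l\|)^{1/2}$.  The inclusion of~$L_p$ in~$L_1$ has norm~$1$.
Applying $\Rad$ to~(\ref{defect}), we conclude that
\[
\|\Rad(c\circ a)\|_q\ \le\ \bigl(2K_q(L_2)+6C\,K_q(L_p)\bigr)\,\|\Delta\circ a\|_q .
\]
Both constants are finite, so (C2) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{summary}]
In cases (a)--(d), the space~$X$ is factorable, by the example in
Section~\ref{sec3.1} and Corollaries \ref{ordered}--\ref{bochner}.  By
Theorem~\ref{main3}, it has $(q,\Gamma)$-centers for some~$\Gamma$.  In case~(e)
the same holds by Corollary~\ref{quotient}.  Now apply Corollary~\ref{sharp}.
\end{proof}

The constants for matrix norms do not depend on the dimension.  Specifically,
for any unitarily invariant norm on $M_k(\C)$, the proof of
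Corollary~\ref{ideals}, together with Theorems~\ref{main3} and~\ref{main2}, gives
$L(f)\le C(n^{1/q}+m)\,\omega(f)$ with~$C$ depending only on~$q$ and on the
cotype~$q$ constant of the norm.  By the lower bound on~$m$ recalled in
Section~\ref{sec1.1}, the resulting scale $n^{1/q}$ is of optimal order.

\section*{References.}
\begin{list}{}{\leftmargin2em\itemindent-2em\itemsep2pt\parsep0pt}

\item \textsc{Cheng, Q., Wang, Y.} and \textsc{Xiang, B.} (2026).  Sharp metric
cotype inequalities for $L_1$ via nonlinear cut smoothing.  arXiv:2609.08749.

\item \textsc{Eskenazis, A., Mendel, M.} and \textsc{Naor, A.} (2019).
Nonpositive curvature is not coarsely universal.  \emph{Invent. Math.}
\textbf{217} 833--886.

\item \textsc{Figiel, T., Johnson, W. B.} and \textsc{Tzafriri, L.} (1975).  On
Banach lattices and spaces having local unconditional structure, with
applications to Lorentz function spaces.  \emph{J. Approx. Theory} \textbf{13}
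395--412.

\item \textsc{Giladi, O., Mendel, M.} and \textsc{Naor, A.} (2011).  Improved
bounds in the metric cotype inequality for Banach spaces.  \emph{J. Funct.
Anal.} \textbf{260} 164--194.

\item \textsc{Gordon, Y.} and \textsc{Lewis, D. R.} (1974).  Absolutely summing
operators and local unconditional structures.  \emph{Acta Math.} \textbf{133}
27--48.

\item \textsc{Jiao, Y., Luo, S.} and \textsc{Wu, L.} (2026).  The sharp scale
inequality for the Schatten trace class.  arXiv:2610.21445.

\item \textsc{Kalton, N. J., Lorist, E.} and \textsc{Weis, L.} (2023).  Euclidean
structures and operator theory in Banach spaces.  \emph{Mem. Amer. Math. Soc.}
\textbf{288}.

\item \textsc{Kisliakov, S. V.} (1976).  On spaces with ``small'' annihilators.
\emph{Zap. Nauchn. Sem. LOMI} \textbf{65} 192--195.

\item \textsc{Mendel, M.} and \textsc{Naor, A.} (2008).  Metric cotype.
\emph{Ann. of Math.} \textbf{168} 247--298.

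\item \textsc{OpenAI} (2026).  Metric Markov cotype two of $\ell_1$.  Preprint,
\texttt{github.com/openai/math}.

\item \textsc{Pisier, G.} (1978).  Une nouvelle classe d'espaces de Banach
v\'erifiant le th\'eor\`eme de Grothendieck.  \emph{Ann. Inst. Fourier}
\textbf{28} 69--90.

\item \textsc{Pisier, G.} (1982).  Holomorphic semi-groups and the geometry of
Banach spaces.  \emph{Ann. of Math.} \textbf{115} 375--392.

\item \textsc{Pisier, G.} (1992).  Factorization of operator valued analytic
functions.  \emph{Adv. Math.} \textbf{93} 61--125.

\item \textsc{Rosenthal, H. P.} (1973).  On subspaces of $L^p$.  \emph{Ann. of
Math.} \textbf{97} 344--373.

\item \textsc{Wang, Y.} (2026).  Divergence liftings and regular factorizations
for metric cotype.  arXiv:2609.32589.

\end{list}

\end{document}
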